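\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
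\newcommand{\TS}{\overline{\mathrm{S}}{}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The FFRT property of normal graded rings is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite $F$-representation type (FFRT) admits no effective criterion.
For every prime $p$ and every $d\ge 23$, no algorithm decides whether a given
$d$-dimensional $F$-rational graded domain over $\FF_p$ with an isolated singularity
has FFRT, even among the purely inseparable extensions of one fixed toric ring.
To a reversible Turing machine we attach a graded module whose Frobenius push-forwards
run the machine, and which has FFRT exactly when the machine is periodic.
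We then show that the FFRT problem for any graded module of depth at least two over a standard graded polynomial ring
is equivalent to the FFRT problem for an $F$-rational Frobenius sandwich of a toric ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a graded ring, finitely generated over a perfect field of characteristic $p>0$.
Following Smith and Van den Bergh \cite{SVdB}, one says that $R$ has \emph{finite
$F$-representation type} (FFRT) when its Frobenius push-forwards $F^e_*R$, $e\ge0$,
together have only finitely many indecomposable direct summands, up to isomorphism and shift.
For such rings Hilbert--Kunz multiplicities are rational \cite{Se}, tight closure commutes with
localization \cite{Y}, and local cohomology has finitely many associated primes
\cite{TT}, \cite{HN}.

Much work has therefore gone into finding out which rings have FFRT.
It holds for graded direct summands of polynomial rings \cite{SVdB}, for the Pl\"ucker ring of
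$\mathrm{Gr}(2,n)$ when $p\ge\max\{n-2,3\}$ \cite{RSV}, for Cohen--Macaulay Frobenius sandwiches of
polynomial rings \cite{Sh}, and for some normal rings that are not Cohen--Macaulay \cite{SW}.
It fails for cones over curves of positive genus \cite{SVdB}, for a strongly $F$-regular
hypersurface \cite{SS}, \cite{TT}, for many coordinate rings of non-Fano varieties \cite{Ma},
and for certain modular invariant rings \cite{HS}.

For two-dimensional normal graded rings, Hara and Ohkawa \cite{HO} found a criterion.
They attach an orbifold curve $\mathfrak C$ to $R$ and prove that, if $p$ divides none of its weights,
then $R$ has FFRT precisely when $\deg\omega_{\mathfrak C}<0$. The exceptions that they exhibit
for the other primes are Frobenius sandwiches, and these have FFRT. Their theorem leads to the following problem.

\begin{question}
Is there an effective criterion for FFRT in higher dimension, at least for rings with mild singularities?
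\end{question}

We show that there is none.

\begin{mainthm}[= Theorem \ref{main}]
Fix a prime $p$ and an integer $d\ge23$. No algorithm decides, from generators and relations of a
$d$-dimensional $F$-rational graded domain $R$ over $\FF_p$ with an isolated singularity,
whether $R$ has FFRT. This remains true if $R$ is required to be a finite purely inseparable
extension of a certain toric ring that depends only on $p$ and $d$.
\end{mainthm}

The rings that we construct are normal and Cohen--Macaulay, they all have the same perfection, and each has a
resolution of singularities whose exceptional set is a projective plane. Their FFRT property is unchanged by
completion and by passing to an algebraically closed ground field.

The proof has two independent parts. In the first, we attach to a reversible Turing machine $\M$ a graded module
$N(\M)$ over a polynomial ring in eight variables. It is glued from line bundles on three scrolls over
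$\PP^1\times\PP^1$, according to the transition table of $\M$. The gluing uses the two partial Frobenius maps of
$\PP^1\times\PP^1$, which shift the digits of the exponents of a monomial $x^ay^b$. These two strings of digits
act as the two halves of the tape. Up to summands from a finite list, the Frobenius push-forwards of $N(\M)$
are the modules attached to machines that store longer and longer parts of the tape. From this we deduce
that $N(\M)$ has FFRT if and only if $\M$ is periodic (Theorem \ref{machine}).
Periodicity is undecidable by a theorem of Kari and Ollinger \cite{KO}.

The second part passes from modules to rings. For any graded module $N$ of depth at least two over a standard graded polynomial
ring in $n$ variables, we construct an $F$-rational isolated singularity of dimension $n+15$, purely inseparable over
a toric ring, that has FFRT if and only if $N$ does (Theorem \ref{universal}). So Frobenius sandwiches, which
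supply the examples with FFRT in \cite{Sh} and \cite{HO}, already contain the general problem.
We write $N$ as the cohomology of a family of rank four bundles on $\PP^2$, and take the quotient of
an affine space bundle by the corresponding foliation. A Veronese subring of $p$-power order then removes
all intermediate cohomology except for one copy of $N$.

Several ingredients come from earlier work. Writing a tape as two strings of digits is a standard device; see
Moore \cite{Mo}. Belk and Bleak \cite{BB} combined it with the theorem of Kari and Ollinger to prove that the
torsion problem for the group $2V$ is undecidable. Eisenbud and Schreyer \cite{ES} realized arbitrary
free complexes as direct images of vector bundles, and subsection 4.1 is a version of their construction in which
the rank stays bounded. Normal domains with prescribed local cohomology go back to Evans and Griffith \cite{EvG}.
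Segre products of Frobenius sandwiches were used in the study of FFRT by Singh and Watanabe \cite{SW}.
Our theorem does not cover strongly $F$-regular rings, hypersurfaces or small dimensions, and our rings depend
on $p$, so it says nothing about reductions of a fixed ring of characteristic zero.

Section 2 collects what we need on FFRT, on Turing machines and on bundles over the plane.
Section 3 treats the modules $N(\M)$. The sandwiches are constructed in Section 4, and their Frobenius summands
are analyzed in Section 5. Section 6 contains the proof of the Main Theorem, some consequences and examples.

\section{Preliminaries}

Throughout, $k=\FF_p$. A graded ring is a finitely generated $\NN$-graded $k$-algebra with $R_0=k$,
and a graded module is a finitely generated $\Q$-graded module. We write $[q]=\{0,1,\dots,q-1\}$.

\subsection{Finite $F$-representation type}
For $q=p^e$, the module $F^e_*M$ is $M$ with $f\in R$ acting as $f^q$ and with all degrees divided by $q$.
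We denote by $\add G$ the class of direct summands of finite direct sums of copies of $G$, with gradings ignored.

\begin{lemma}\label{finite}
For a sequence $(M_e)_{e\ge0}$ of graded $R$-modules, the conditions below are equivalent.
\begin{enumerate}
\item Up to isomorphism and shift, the $M_e$ have only finitely many indecomposable graded summands.
\item There is $e_0$ such that every $M_e$ lies in $\add(M_0\oplus\dots\oplus M_{e_0})$.
\item There is a graded module $G$ such that every $M_e$ lies in $\add G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (3)$\Rightarrow$(1) needs an argument. Let $M$ be an indecomposable graded summand of some $M_e$.
Its identity is a sum of composites $M\to G_j\to M$, where the $G_j$ are indecomposable graded summands of $G$.
After taking homogeneous components, we may assume that all these maps are homogeneous and that the composites have degree zero.
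The ring of degree zero endomorphisms of $M$ is local, so one composite is invertible. Hence $M$ is a shift of some $G_j$.
\end{proof}

\begin{definition}
A sequence satisfying these conditions is \emph{of finite type}. A graded module $M$ has \emph{FFRT}
if $(F^e_*M)_{e\ge0}$ is of finite type. A ring has FFRT if it has FFRT as a module over itself.
\end{definition}

Condition (2) is preserved by additive functors, and condition (3) passes to direct summands.
In particular, it is enough to test FFRT along the multiples of any fixed $e>0$.
Moreover, $M\in\add G$ if and only if the composition map
\begin{equation}\label{comp}
\Hom_R(G,M)\otimes_R\Hom_R(M,G)\longrightarrow\End_R(M)
\end{equation}
is surjective. Hence FFRT is unaffected by completion at the vertex and by extension of $k$ to any perfect field.

We call a finite extension of graded rings $P\subset T$ a \emph{Frobenius sandwich} of $P$ if there is a power $Q$ of $p$
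such that $f^Q\in P$ for all $f\in T$. If $P$ is a graded polynomial ring, then
$\Hom_P(F^e_*P,P)$ is a free $F^e_*P$-module of rank one. Therefore
\begin{equation}\label{duality}
\Ext^1_P(F^e_*M,P)\cong F^e_*\Ext^1_P(M,P)
\end{equation}
for every graded $P$-module $M$. This isomorphism respects any $\Z^m$-grading on $P$ and $M$ in which the variables are homogeneous, up to a shift in $\frac1q\Z^m$.

\begin{lemma}\label{perm}
Let $P$ be a graded polynomial ring and $M$ a $\Z$-graded $P$-module.
\begin{enumerate}
\item If a Frobenius sandwich $T$ of $P$ has FFRT as a $P$-module, then the ring $T$ has FFRT.
\item If $M$ has projective dimension at most one and $\Ext^1_P(M,P)$ has FFRT, then $M$ has FFRT.
\item $M$ has FFRT if and only if the $P[z]$-module $M[z]=M\otimes_kk[z]$ has FFRT.
\item If $M$ has depth at least two and $m\in\Z$, then $M$ has FFRT if and only if the truncation $M_{\ge m}$ has FFRT.
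\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q=p^c$. Restriction of scalars along $T\to P$, $f\mapsto f^Q$, takes the $P$-module $F^e_*T$ to the $T$-module $F^{e+c}_*T$.

(2) The module $F^e_*M$ has projective dimension at most one, so \eqref{duality} is its Auslander transpose.
The transpose is an additive duality on the category of finitely generated modules modulo projectives.
Hence all $F^e_*M$ lie in $\add(P\oplus\bigoplus_{i\le e_0}F^i_*M)$ for some $e_0$.

(3) We have $F^e_*(M[z])\cong(F^e_*M)[z]^{\oplus q}$, and we recover $F^e_*M$ from $(F^e_*M)[z]$ by setting $z=0$.

(4) Taking sections over the punctured spectrum is an additive functor that sends $F^e_*(M_{\ge m})$ to $F^e_*M$.
This proves one implication. Conversely, suppose that the indecomposable summands of the $F^e_*M$ are shifts of
$G_1,\dots,G_l$, each normalized to have lowest degree $0$. The degrees occurring in the $F^e_*M$ have a common lower bound $-c$, with $c\in\NN$.
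Since $F^e_*(M_{\ge m})=(F^e_*M)_{\ge m/q}$, this module is a direct sum of shifts of the finitely many modules
$(G_j)_{\ge h}$ with $0\le h\le|m|+c$.
\end{proof}

We also use \cite[Proposition 3.1.6]{SVdB}: if a graded subring $R$ of a graded ring $T$ is a direct summand of $T$
as an $R$-module, and $T$ has FFRT, then $R$ has FFRT.

\subsection{Reversible Turing machines}

\begin{definition}
A \emph{machine} $\M$ consists of a finite set $A=A_+\sqcup A_-$ of states, a finite alphabet $\Sigma$
with at least two letters, and a permutation $\tau$ of $A\times\Sigma$.
\end{definition}

A \emph{configuration} is a triple $(\alpha,\sigma,\beta)\in\Sigma^{\NN}\times A\times\Sigma^{\NN}$.
We regard $\alpha$ and $\beta$ as stacks holding the parts of a tape to the left and to the right of the head,
with the nearest letters on top. One \emph{step} consists of the following operations.
\begin{enumerate}
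\item[(i)] Pop a letter $u$, from $\beta$ if $\sigma\in A_+$ and from $\alpha$ if $\sigma\in A_-$.
\item[(ii)] Write $\tau(\sigma,u)=(\sigma',u')$ and change the state to $\sigma'$.
\item[(iii)] Push $u'$, onto $\alpha$ if $\sigma'\in A_+$ and onto $\beta$ if $\sigma'\in A_-$.
\end{enumerate}
This defines a permutation $\Phi$ of the set of configurations. We call $\M$ \emph{periodic} if $\Phi^m=\mathrm{id}$
for some $m\ge1$. Equivalently, the orbits of $\Phi$ have bounded length.

If $\Phi^m=\mathrm{id}$, then after any $m$ steps the head is back at its starting place on the tape.
Indeed, these steps depend only on the top $m$ letters of the stacks. A nonzero displacement would shift the remaining
letters, and we are free to choose those so that they are not eventually periodic.

\begin{proposition}\label{KO}
No algorithm decides whether a given machine is periodic, even if $|\Sigma|$ is required to be a power of $p$.
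\end{proposition}

\begin{proof}
Kari and Ollinger \cite{KO} proved that it is undecidable whether the transition function of a complete reversible
Turing machine has finite order; see also \cite[Theorem 2.4]{BB}. In their model, each instruction either moves the head
or rewrites the scanned letter. One-letter alphabets are trivial and may be excluded. By reversibility, a state is entered
either by a single move instruction or only by write instructions. So their machines are machines in our sense,
except that on entering certain states $\sigma$ the head stays on the same cell.
Replace each such $\sigma$ by two states $\sigma_+\in A_+$ and $\sigma_-\in A_-$. Let the transitions into $\sigma$ enter
$\sigma_+$, let those out of $\sigma$ leave $\sigma_-$, and put $\tau(\sigma_+,u)=(\sigma_-,u)$.
This at most doubles the lengths of the orbits, so it does not affect periodicity.

To enlarge the alphabet of $\M$, we use the standard device of reversing time at an obstacle.
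Add a copy $\bar\sigma$ of each state $\sigma$, with the opposite sign, and put $\tau(\bar\sigma',u')=(\bar\sigma,u)$ whenever
$\tau(\sigma,u)=(\sigma',u')$. Add new letters until the size of the alphabet is a power of $p$, and let $\tau$ exchange
$(\sigma,w)$ and $(\bar\sigma,w)$ for each new letter $w$. The resulting machine $\M'$ contains $\M$, so if $\M'$ is periodic then so is $\M$.

Conversely, suppose that $\Phi^m=\mathrm{id}$ for $\M$. Let $\iota$ be the involution on configurations of $\M'$ that exchanges
$\sigma$ and $\bar\sigma$. A step that reads a new letter has the form $c\mapsto\iota c$. If a step $c\mapsto c'$ reads an old letter, then
$\iota c'\mapsto\iota c$ is also a step. Any $m$ consecutive steps that read only old letters are steps of $\M$ or of its inverse.
They restore the position of the head and the cells visited, so they traverse a whole orbit.
An orbit that does read a new letter therefore consists of fewer than $m$ steps reading old letters, a reversal,
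the same steps backwards, and another reversal. Thus all orbits of $\M'$ have length at most $2m$.
\end{proof}

\subsection{Schwarzenberger bundles}
Let $y_0,y_1,y_2$ be coordinates on $\PP^2$. For $a\ge1$, multiplication by $y_0+y_1\xi+y_2\xi^2$ on polynomials in $\xi$
of degree less than $a$ is injective at every point. It defines the rank two bundle $\E_a$ of Schwarzenberger \cite{Sc}:
\begin{equation}\label{schw}
0\longrightarrow\OO(-1)^{a}\longrightarrow\OO^{a+2}\longrightarrow\E_a\longrightarrow0 .
\end{equation}
For a vector bundle $\V$, let $\TS^j\V$ be the degree $j$ part of the quotient of $\Sym\V$ by the $p$-th powers of local sections of $\V$.

\begin{lemma}\label{bundles}
The bundles $\E_a$ have the following properties.
\begin{enumerate}
\item $H^0(\E_a)=k^{a+2}$ and $H^1(\E_a(-2))=k^a$.
\item Any tensor product $\F$ of such bundles is globally generated, and $H^1(\F(l))=0$ for $l\ge-1$.
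\item For $m\ge1$, the bundle $\E_a(m)$ is generated by six global sections.
\item For every $j$, the dual of $\TS^j(\E_a^\vee)$ is a direct summand of $\E_a^{\otimes u}(m)$ for some $u,m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from \eqref{schw}. For (2), the two conditions $H^1(\F(l))=0$ for $l\ge-1$ and $H^2(\F(l))=0$ for $l\ge-2$
hold for $\OO$, and by \eqref{schw} they pass from $\F$ to $\F\otimes\E_a$.

(3) The bundle $\E_a$ is generated by $1,\xi$ where $y_2\ne0$, by $\xi^a,\xi^{a+1}$ where $y_0\ne0$, and by $1,\xi^{a+1}$ at the
remaining point. So $\E_a(m)$ is a quotient of $\OO(m)^4$. The dual of \eqref{schw} for $a=4$, with $y_i^m$ in place of $y_i$,
gives a surjection $\OO^6\to\OO(m)^4$.

(4) For $j<p$ we have $\TS^j=\Sym^j$, which is a direct summand of the $j$-th tensor power. For $j>2p-2$ the bundle is zero.
Otherwise put $u=2p-2-j<p$. Multiplication is a perfect pairing of $\TS^j(\E_a^\vee)$ and $\TS^u(\E_a^\vee)$ with values in
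$(\det\E_a)^{1-p}=\OO(a(1-p))$. Since $\E_a^\vee\cong\E_a(-a)$, the dual in question is $(\Sym^u\E_a)(a(p-1-u))$.
\end{proof}

\section{FFRT property of modules via Turing machines}

In this section $\M$ is a machine with alphabet $\Sigma=[r]$, where $r\ge2$ is a power of $p$.

\subsection{Block machines}
The \emph{graph} of $\M$ has vertex set $A$ and one arrow $\sigma\to\sigma'$ for each equation $\tau(\sigma,u)=(\sigma',u')$.
Every vertex has $r$ incoming and $r$ outgoing arrows, so any two vertices in the same connected component are joined by a directed path.
Each component is itself a machine.

For $h\ge0$ we define the \emph{block machine} $\M_h$, with the same alphabet. Its states are the triples
$(\alpha,\sigma,\beta)\in\Sigma^h\times A\times\Sigma^h$, and such a triple has the sign of $\sigma$.
Its transition on a letter $v$ is as follows. Put $v$ at the bottom of the stack that is about to be popped, and perform one step of $\M$.
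Then remove the bottom letter $v'$ of the stack that was just pushed. The result is a new state together with the letter $v'$.
These operations are invertible, so $\M_h$ is a machine.

\begin{proposition}\label{block}
$\M$ is periodic if and only if the connected components of all the $\M_h$, $h\ge0$, have a bounded number of vertices.
\end{proposition}

\begin{proof}
Suppose that every component has at most $c$ vertices. Cutting the stacks down to their top $h$ letters turns an orbit of $\Phi$
into a path in the graph of $\M_h$. So the orbit has at most $c$ different truncations for every $h$, and hence it has at most $c$ elements.

Conversely, let $\Phi^m=\mathrm{id}$. It suffices to consider $h\ge2m$. View a state of $\M_h$ as a window of $2h$ cells centered at the head.
Along a directed path the window follows the head, and cells that enter it receive arbitrary letters.
Extend the initial window to a configuration of $\M$. In the run of $\M$ from this configuration, only the central $2m$ cells are ever read,
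and the central $2(h-m)$ cells never leave the window. By induction on the number of steps, every directed path agrees with
this run in the state of $\M$, in the position of the head, and on the central $2(h-m)$ cells.
The vertex reached after $i$ steps is therefore determined by $i$ modulo $m$ and by $2m$ further letters.
So a component has at most $mr^{2m}$ vertices.
\end{proof}

\subsection{The module of a machine}
Let $S=k[s_{\mu\nu},t_{\mu\nu}\mid\mu,\nu\in\{0,1\}]$, with the standard grading. For $\epsilon\in\{0,+,-\}$ put
\[
(c,d,c',d')=
\begin{cases}
(1,1,1,1)&\text{if }\epsilon=0,\\
(1,r,r,1)&\text{if }\epsilon=+,\\
(r,1,1,r)&\text{if }\epsilon=-.
\end{cases}
\]
Give $x,y$ degree $0$ and $s,t$ degree $1$, and define
\[
\psi_\epsilon\colon S\to k[x,y,s,t],\qquad s_{\mu\nu}\mapsto x^{c\mu}y^{d\nu}s,\quad t_{\mu\nu}\mapsto x^{c'\mu}y^{d'\nu}t .
\]
For integers $\kappa,\lambda\ge0$, let $E_\epsilon^{\kappa,\lambda}$ be the span of the monomials $x^ay^bs^it^j$ with
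\[
i,j\ge0,\qquad 0\le a<ci+c'j+\kappa,\qquad 0\le b<di+d'j+\lambda .
\]
It is an $S$-module through $\psi_\epsilon$. Geometrically, $\psi_\epsilon$ defines a finite morphism to $\PP^7$ from the scroll
$\PP(\OO(c,d)\oplus\OO(c',d'))$ over $\PP^1\times\PP^1$, and $E_\epsilon^{\kappa,\lambda}$ is the module of all twisted global
sections of the pull-back of $\OO(\kappa-1,\lambda-1)$. Hence it is finitely generated and has depth at least two.
We write $E_\epsilon=E_\epsilon^{0,0}$.

Let $\partial_s\colon E_0\to D_s$ be the quotient by the monomials divisible by $t$, and let $\partial_t\colon E_0\to D_t$ be the quotient
by those divisible by $s$. For $u\in\Sigma$ we define $S$-linear maps $\partial^u_s\colon E_\pm\to D_s$ and $\partial^u_t\colon E_\pm\to D_t$ by
\begin{align*}
\text{on }E_+:&\quad\partial_s^u(x^ay^{rb+u}s^i)=x^ay^bs^i,\qquad\partial_t^u(x^{ra+u}y^bt^j)=x^ay^bt^j,\\
\text{on }E_-:&\quad\partial_s^u(x^{ra+u}y^bs^i)=x^ay^bs^i,\qquad\partial_t^u(x^ay^{rb+u}t^j)=x^ay^bt^j,
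\end{align*}
all other monomials being sent to zero. No monomial of $E_\epsilon$ has $i=j=0$, so these maps combine into surjections
\begin{equation}\label{onto}
E_0\longrightarrow D_s\oplus D_t,\qquad E_\pm\longrightarrow D_s^{\Sigma}\oplus D_t^{\Sigma}.
\end{equation}

\begin{definition}
$N(\M)$ is the graded $S$-module of families $(f_\sigma,g_{\sigma,u})$, with $f_\sigma\in E_\pm$ for $\sigma\in A_\pm$ and
$g_{\sigma,u}\in E_0$ for $(\sigma,u)\in A\times\Sigma$, such that
\begin{equation}\label{glue}
\partial_s^uf_\sigma=\partial_sg_{\sigma,u}\quad\text{and}\quad\partial_t^{u'}f_{\sigma'}=\partial_tg_{\sigma,u}
\qquad\text{whenever }\tau(\sigma,u)=(\sigma',u').
\end{equation}
\end{definition}

Thus there is one copy of $E_\pm$ for each vertex of the graph and one copy of $E_0$ for each arrow, and $N(\M)$ is the direct sum of the
modules of the connected components. It is the kernel of a map from a module of depth at least two to a module of positive depth,
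so it has depth at least two.

Let $\Lambda$ be the free associative $k$-algebra on symbols $\tau_{uu'}$, for $u,u'\in\Sigma$. We make $V(\M)=k^A$ a $\Lambda$-module
by setting $\tau_{uu'}\sigma=\sigma'$ if $\tau(\sigma,u)=(\sigma',u')$, and $\tau_{uu'}\sigma=0$ if there is no such $\sigma'$.

\begin{lemma}\label{hom}
Let $\M$ and $\M'$ be machines with alphabet $\Sigma$. If $N(\M)\in\add N(\M')$, then $V(\M)\in\add V(\M')$.
\end{lemma}

\begin{proof}
Put $\mathfrak p_\epsilon=\ker\psi_\epsilon$. The fraction field of each $S/\mathfrak p_\epsilon$ is $K=k(x,y,s,t)$.
The pair $(s_{10}/s_{00},\,t_{10}/t_{00})$ maps to $(x,x)$, $(x,x^r)$ and $(x^r,x)$ in the three cases.
So the three primes are distinct and of the same dimension. By \eqref{onto}, the image of $N(\M)$ in its localization at
$\mathfrak p_\epsilon$ is the full direct sum of the copies of $E_\epsilon$ used in its definition.

A homogeneous homomorphism $\varphi\colon N(\M)\to N(\M')$ is therefore given by three matrices, one for each $\epsilon$,
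whose entries are homogeneous elements of $K$ that multiply $E_\epsilon$ into itself. Such an element is integral over $S/\mathfrak p_\epsilon$.
So it vanishes if its degree is negative, and it lies in $k$ if its degree is zero.
Thus $\varphi=0$ if $\deg\varphi<0$. If $\deg\varphi=0$, then $\varphi$ is given by linear maps $\theta\colon k^A\to k^{A'}$ and
$\theta_0\colon k^{A\times\Sigma}\to k^{A'\times\Sigma}$. By \eqref{onto}, the first equation of \eqref{glue} forces $\theta_0=\theta\otimes1$,
and the second forces $(\theta\otimes1)\tau=\tau'\theta_0$, where $\tau'$ is the permutation of $\M'$.
This says that $\theta$ is $\Lambda$-linear. The assignment $\varphi\mapsto\theta$ respects sums and compositions.

Now write the identity of $N(\M)$ as a sum of maps that factor through $N(\M')$. Since there are no maps of negative degree in either direction,
we may take all the factors to have degree zero. Then the identity of $V(\M)$ is a sum of $\Lambda$-linear maps that factor through $V(\M')$.
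\end{proof}

\subsection{Frobenius push-forwards of $N(\M)$}

\begin{proposition}\label{push}
For $h\ge0$ and $q=r^h=p^e$ there is a decomposition
\[
F^e_*N(\M)\cong N(\M_h)\oplus G_h,
\]
and the sequence $(G_h)_{h\ge0}$ is of finite type.
\end{proposition}

\begin{proof}
Identify $\Sigma^h$ with $[q]$ by expansion in base $r$, so that the top letter is the least significant digit.
The module $F^e_*N(\M)$ splits according to the residues $(i_0,j_0)\in[q]^2$ of the exponents of $s$ and $t$. Fix these residues.
The corresponding part of $F^e_*E_\epsilon$ splits further into \emph{pieces}, according to the residues $(\alpha,\beta)\in[q]^2$
of the exponents of $x$ and $y$. The map
\[
x^{qa+\alpha}y^{qb+\beta}s^{qi+i_0}t^{qj+j_0}\longmapsto x^ay^bs^it^j
\]
identifies a piece with a shift of $E_\epsilon^{\kappa,\lambda}$, where
\[
\kappa=\Bigl\lceil\frac{ci_0+c'j_0-\alpha}{q}\Bigr\rceil,\qquad\lambda=\Bigl\lceil\frac{di_0+d'j_0-\beta}{q}\Bigr\rceil .
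\]
Both integers lie between $0$ and $r+1$. Write $f_\sigma^{\alpha,\beta}$ and $g_{\sigma,u}^{\alpha,\beta}$ for the components of $f_\sigma$ and
$g_{\sigma,u}$ in the pieces, and define the maps $\partial$ on the $E_\epsilon^{\kappa,\lambda}$ by the same formulas as before.

The first equation of \eqref{glue} imposes no condition unless $j_0=0$. Suppose that $j_0=0$ and $\sigma\in A_+$. The relation
\[
\tilde\beta+qv=u+r\beta
\]
is a bijection between the pairs $(\tilde\beta,v)\in[q]\times\Sigma$ and the pairs $(u,\beta)\in\Sigma\times[q]$. It means that if we put $v$ at the bottom of
$\tilde\beta$ and then pop, we obtain the letter $u$ and the stack $\beta$. Since
$q(rb+v)+\tilde\beta=r(qb+\beta)+u$, the equation becomes
\begin{equation}\label{glue-s}
\partial_s^vf_\sigma^{\alpha,\tilde\beta}=\partial_sg_{\sigma,u}^{\alpha,\beta}.
\end{equation}
Likewise, the second equation of \eqref{glue} imposes no condition unless $i_0=0$. If $i_0=0$ and $\sigma'\in A_+$, it becomes
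\begin{equation}\label{glue-t}
\partial_t^{v'}f_{\sigma'}^{\tilde\alpha,\beta}=\partial_tg_{\sigma,u}^{\alpha,\beta},\qquad\text{where }\ \tilde\alpha+qv'=u'+r\alpha .
\end{equation}
Here $\tilde\alpha$ arises from $\alpha$ by pushing $u'$ and removing the bottom letter $v'$.
For states in $A_-$ the same formulas hold with the two stacks exchanged.

If $i_0=j_0=0$, then all $\kappa$ and $\lambda$ vanish. The components $f_\sigma^{\alpha,\beta}$ are indexed by the vertices of $\M_h$,
the components $g_{\sigma,u}^{\alpha,\beta}$ by its arrows, and \eqref{glue-s}, \eqref{glue-t} are the equations \eqref{glue} for $\M_h$.
So this summand is $N(\M_h)$.

Let $G_h$ be the sum of the other summands. If $i_0$ and $j_0$ are both nonzero, there are no equations, and the summand is a direct sum of pieces.
If exactly one of them is zero, only one of \eqref{glue-s} and \eqref{glue-t} is present. Then each piece of a copy of $E_0$ is attached to exactly one piece of a
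copy of $E_\pm$, and each of the latter is attached to $r$ of the former, one for each letter.
The summand is thus a direct sum of modules built from $r+1$ pieces each. Up to shift, such a module is determined by the sign $\pm$,
the choice of $s$ or $t$, and $2r+2$ integers between $0$ and $r+1$. This gives a finite list that does not depend on $h$.
\end{proof}

\begin{theorem}\label{machine}
The module $N(\M)$ has FFRT if and only if $\M$ is periodic.
\end{theorem}

\begin{proof}
By Proposition \ref{push}, $N(\M)$ has FFRT exactly when $(N(\M_h))_{h\ge0}$ is of finite type.
If $\M$ is periodic, then Proposition \ref{block} shows that only finitely many machines occur as components of the $\M_h$, up to isomorphism.
So the sequence is of finite type.

Conversely, suppose that it is of finite type. Then all $N(\M_h)$ lie in $\add N(\M')$, where $\M'=\M_0\sqcup\dots\sqcup\M_{h_0}$ for some $h_0$.
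By Lemma \ref{hom}, every $V(\M_h)$ is a module over the image $\bar\Lambda$ of $\Lambda$ in $\End_kV(\M')$.
This is a finite ring, since $k$ is finite. For a state $\sigma$ of $\M_h$, the set $\bar\Lambda\sigma$ contains every state that can be reached
from $\sigma$ by a directed path. So each component of $\M_h$ has at most $|\bar\Lambda|$ vertices, and $\M$ is periodic by Proposition \ref{block}.
\end{proof}

\section{Frobenius sandwiches attached to a module}

In this section $S=k[x_1,\dots,x_n]$ is standard graded, $n\ge2$, and $N$ is a graded $S$-module with a linear presentation
\begin{equation}\label{pres}
S(-1)^{b+2}\stackrel{\phi}{\longrightarrow}S^a\longrightarrow N\longrightarrow0,\qquad a,b\ge1 .
\end{equation}
The matrix $\phi$ may have zero columns. Put $S'=S[z]$ with $\deg z=1$. We refer to the grading that comes from $S'$ as the \emph{weight}.
The coordinates $y_i$ of $\PP^2$ have weight zero, and twists of sheaves always refer to $\OO_{\PP^2}(1)$.
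A bundle on $\PP^2$ and its pull-backs are denoted by the same symbol.

\subsection{A bundle of rank four}
By \eqref{schw} and Lemma \ref{bundles}, the map
\[
\Ext^1_{\PP^2}(\E_b,\E_a(-2))\longrightarrow\Ext^1_{\PP^2}(\OO^{b+2},\E_a(-2))=\Hom_k(k^{b+2},k^a)
\]
is surjective, because its cokernel embeds in $H^1(\E_a(-1))^b=0$. It sends an extension to its connecting homomorphism
$H^0(\E_b)\to H^1(\E_a(-2))$. Write $\phi=\sum x_i\phi_i$ and lift each $\phi_i$. After twisting by $\OO(3)$ we obtain an extension
\begin{equation}\label{G}
0\longrightarrow\E_a(1)\longrightarrow\G\longrightarrow\E_b(3)\longrightarrow0
\end{equation}
on $\PP^2_{S'}$. It is graded by weight, if we place $\E_a(1)$ in weight $0$ and $\E_b(3)$ in weight $1$. Since $H^1(\E_b)=0$, we have
\begin{equation}\label{H1}
H^1(\PP^2_{S'},\G(-3))\cong N[z].
\end{equation}

Choose six generating sections for each of the outer terms of \eqref{G}. As $H^1(\E_a(1))=0$, those of $\E_b(3)$ lift to sections
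of $\G$ of weight $1$. Dualizing the resulting surjection $\OO^{12}\to\G$ gives a subbundle
\[
\V=\G^\vee\ \subset\ \OO w_1\oplus\dots\oplus\OO w_{12}
\]
of rank four. It is homogeneous if we give $w_1,\dots,w_6$ weight $2$ and $w_7,\dots,w_{12}$ weight $1$.

\subsection{Construction of the rings}
Put $W_i=w_i^p$ and $B=S'[W_1,\dots,W_{12}]$. This is a polynomial ring in $n+13$ variables of positive weight.
Let $\A$ be the subalgebra of $\OO_{\PP^2_{S'}}[w_1,\dots,w_{12}]$ generated by $\V$ and the $W_i$.
Locally on $\PP^2$, there is a homogeneous basis $v_1,\dots,v_{12}$ of $\bigoplus\OO w_i$ whose first four members span $\V$. Then
\begin{equation}\label{local}
\A=\OO_{\PP^2}[x_1,\dots,x_n,z,\ v_1,\dots,v_4,\ v_5^p,\dots,v_{12}^p],
\end{equation}
and the $v_i^p$ generate the same algebra as the $W_i$ over $\OO_{\PP^2_{S'}}$.
Hence $X=\Spec\A$ is a smooth variety of dimension $n+15$, finite and flat over $\PP^2_B$.

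We also view $\A=\bigoplus_{l\ge0}\A_l$ as a sheaf on $\PP^2$, graded by weight, with $\A_0=\OO$.
In the same way we write $\omega_X=\K=\bigoplus_l\K_l$. By \eqref{local}, $\K_l=0$ for $l\le0$. The Cartier operator of $X$ gives exact sequences
\begin{equation}\label{cartier}
0\longrightarrow\B_l\longrightarrow F_*\K_{pl}\longrightarrow\K_l\longrightarrow0
\end{equation}
on $\PP^2$. The sheaves $\A$, $\K$ and $\B=\bigoplus_l\B_l$ are coherent on $\PP^2_B$.
Finally, for $0\le i,j\le2p-2$, consider the bundles
\[
\T_{ij}=\TS^i(\E_a(1)^\vee)\otimes\TS^j(\E_b(3)^\vee)
\]
on $\PP^2$. By Serre vanishing and Serre duality, we can choose a power $Q\ge p$ of $p$ such that
\begin{gather}
H^1(\PP^2,\T_{ij}(m))=0\quad\text{for all }i,j\text{ and all }|m|\ge Q,\label{Q1}\\
H^i(\A(m))=H^i(\K(m))=H^i(\B(m))=0\quad\text{for }i>0\text{ and }m\ge Q.\label{Q2}
\end{gather}

Put $Y_i=y_i^Q$ and define
\[
P=B[Y_0,Y_1,Y_2]\ \subset\ T=\bigoplus_{l\ge0}H^0(\A(lQ))\ \subset\ k[x,z,y,w].
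\]
The ring $T$ is finite over $P$, and it is a normal domain because $X$ is smooth. The $Q$-th power of any polynomial in
$x,z,y,w$ lies in $P$, so $T$ is a Frobenius sandwich of $P$. Both rings are bigraded, by the weight and by the \emph{$Y$-degree} $l$.
Let $\delta$ be the $Y$-degree minus the weight, and let $C\subset P$ and $R\subset T$ be the subrings on which $\delta=0$:
\[
C=\bigoplus_{l\ge0}k[Y_0,Y_1,Y_2]_l\otimes B_l,\qquad R=\bigoplus_{l\ge0}H^0(\PP^2,\A_l(lQ)).
\]
The Segre product $C$ is a normal toric ring that depends only on $n$ and $p$.

\subsection{The singularity of $R$}

\begin{proposition}\label{sing}
The ring $R$ is a Frobenius sandwich of $C$. It is an $F$-rational domain of dimension $n+15$ with an isolated singularity,
and it has a resolution with exceptional set $\PP^2$.
\end{proposition}

\begin{proof}
Let $Z=\Spec_{\PP^2}\bigoplus_l\A_l(lQ)$, so that $R=H^0(Z,\OO_Z)$. Over the open set $U_i=\{y_i\ne0\}$, the section $Y_i$ identifies $Z$ with $X$.
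Thus $Z$ is a smooth variety of dimension $n+15$.

For a variable $g$ of $B$, put $g_i=gY_i^{\wt g}\in C$. The coordinate ring of $Z|_{U_i}$ is finite over the algebra generated by $\OO(U_i)$ and the $g_i$.
So $Z\to\PP^2\times\Spec C$ is finite. It follows that $R$ is finite over $C$ and that $\pi\colon Z\to\Spec R$ is proper and surjective.
As $Q$-th powers of elements of $R$ lie in $P\cap R=C$, the ring $R$ is a Frobenius sandwich of $C$.
Each open set $\{g_i\ne0\}$ of $Z$ is affine, so $\pi$ is an isomorphism over $\{g_i\neq0\}$. The common zero locus of all the $g_i$ in $Z$ is the zero
section $\PP^2$, which maps to the vertex. So $R$ has an isolated singularity, and $\pi$ resolves it.

The transition maps between the above identifications multiply $\A_l$ by $(Y_i/Y_j)^l$. These functions are $p$-th powers, so the transition maps
act on $\K_l$ by the same factor. Hence $\omega_Z=\bigoplus_l\K_l(lQ)$, and the Cartier operator of $Z$ is obtained by twisting \eqref{cartier} by $\OO(lQ)$.

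Since $\A_0=\OO$ and $\K_l=0$ for $l\le0$, condition \eqref{Q2} gives $H^i(Z,\OO_Z)=H^i(Z,\omega_Z)=0$ for $i>0$.
By Grothendieck duality for $\pi$, the ring $R$ is Cohen--Macaulay with canonical module $\omega_R=H^0(Z,\omega_Z)$.
This module lives in positive degrees, so the $a$-invariant of $R$ is negative. Moreover $H^1(\B_l(lQ))=0$ for $l\ge1$, so the Cartier operator
$F_*\omega_R\to\omega_R$ is surjective. Equivalently, Frobenius acts injectively on the top local cohomology of $R$.
A Cohen--Macaulay graded ring with an isolated singularity that has these last two properties is $F$-rational, by the criterion of
Fedder and Watanabe \cite{FW}; see also \cite[Theorem 7.1]{HH}.
\end{proof}

\section{Frobenius summands of the sandwiches}

We keep the notation of Section 4.

\subsection{The $P$-module structure of $T$}

\begin{proposition}\label{ext}
The $P$-module $T$ has projective dimension at most one. The module $\Ext^1_P(T,P)$ is concentrated in a single $Y$-degree,
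and up to a shift of weight it is isomorphic to $N\otimes_SB$.
\end{proposition}

\begin{proof}
For a vector bundle $\F$ on $\PP^2_B$, let $\Gamma(\F)$ be the $P$-module $\bigoplus_{l\in\Z}H^0(\F(lQ))$. Thus $T=\Gamma(\A)$.

We begin with the bundles $\T_{ij}$. By Lemma \ref{bundles} (4), $\T_{ij}^\vee$ is a direct summand of $\F(m)$, where $\F$ is a tensor product of
Schwarzenberger bundles and $m\ge i+3j$. Lemma \ref{bundles} (2) and Serre duality give
\begin{equation}\label{zero}
H^0(\T_{ij})=0\ \text{ for }(i,j)\ne(0,0),\qquad H^1(\T_{ij})=0\ \text{ for }(i,j)\ne(1,0).
\end{equation}
We have $\Gamma(\T_{ij})=L_{ij}\otimes_kB$, where $L_{ij}=\bigoplus_lH^0(\PP^2,\T_{ij}(lQ))$. The $k[Y_0,Y_1,Y_2]$-module $L_{ij}$ has depth at least two, and
its second local cohomology is $\bigoplus_lH^1(\PP^2,\T_{ij}(lQ))$. By \eqref{Q1} and \eqref{zero}, $\Gamma(\T_{ij})$ is free for $(i,j)\ne(1,0)$,
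and $\Gamma(\T_{10})$ has projective dimension at most one.

By \eqref{local}, the monomials in $v_1,\dots,v_4$ with all exponents less than $p$ form a local basis of $\A$ over $\PP^2_B$.
Let $\A^{\le m}$ be the submodule generated by the products of at most $m$ local sections of $\V$. Then $\A^{\le1}=\OO\oplus\V$ and
$\A^{\le m}/\A^{\le m-1}\cong\TS^m\V$. The dual of \eqref{G} is
\begin{equation}\label{V}
0\longrightarrow\T_{01}\longrightarrow\V\longrightarrow\T_{10}\longrightarrow0,
\end{equation}
and it induces a filtration of $\TS^m\V$ with quotients $\T_{ij}$, $i+j=m$. Hence $\A'=\A/\A^{\le1}$ is filtered by the $\T_{ij}$ with $i+j\ge2$.
These have no $H^1$ in any twist divisible by $Q$, so $\Gamma(\A')$ is free.

The functor $\Gamma$ is exact on \eqref{V} and on the sequence $0\to\A^{\le1}\to\A\to\A'\to0$. Indeed, in $Y$-degree $l\ne0$ the first term has no $H^1$ by \eqref{Q1},
and in $Y$-degree $0$ the last term has no $H^0$ by \eqref{zero}. So $\Gamma(\V)$ has projective dimension at most one, and $T$ is the direct sum
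of $\Gamma(\V)$ and a free module.

It remains to compute $\Ext^1_P(\Gamma(\V),P)$. Let $\rho\colon\PP^2_B\to\PP^2_B$ be the finite flat map given by $(Y_0,Y_1,Y_2)$.
The sheaf associated with $\Gamma(\V)$ is the vector bundle $\rho_*\V$. The ideal $(Y_0,Y_1,Y_2)$ of $P$ has depth three, so $\Ext^1_P(-,P)$ may be
computed on the complement of its zero set. Using duality for $\rho$, we find that the part of $\Ext^1_P(\Gamma(\V),P)$ of $Y$-degree $l-3$ is
\[
H^1\bigl(\PP^2_B,(\rho_*\V)^\vee(l-3)\bigr)\cong H^1\bigl(\PP^2_B,\G(lQ-3)\bigr).
\]
For $l\ne0$ this vanishes, by \eqref{G}, \eqref{Q1} and Serre duality. For $l=0$ it is $N\otimes_SB$ by \eqref{H1}.
\end{proof}

\subsection{Comparison of FFRT properties}

\begin{proposition}\label{equiv}
If one of the module $N$, the ring $T$ and the ring $R$ has FFRT, then all three do.
\end{proposition}

\begin{proof}
If $N$ has FFRT, then so does $T$, by Proposition \ref{ext} and Lemma \ref{perm} (1)--(3).
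If $T$ has FFRT, then so does its direct summand $R$, by \cite[Proposition 3.1.6]{SVdB}.

Suppose that $R$ has FFRT. Let $H_e$ be the direct summand of the $T$-module $F^e_*T$ on which $\delta$ takes integer values.
It is reflexive, and its part with $\delta=0$ is $F^e_*R$. The natural map
\[
F^e_*R\otimes_RT\longrightarrow H_e
\]
becomes an isomorphism after inverting any of the elements $x_jY_i\in R$, since $Y_i$ is then a unit with $\delta=1$.
The common zero locus of these elements in $\Spec T$ has codimension at least two. So $H_e$ is the reflexive hull of $F^e_*R\otimes_RT$.
This is an additive functor of $F^e_*R$. Hence the sequence $(H_e)$ is of finite type, and so is $(\Ext^1_P(H_e,P))$.

By \eqref{duality} and Proposition \ref{ext}, the module $\Ext^1_P(H_e,P)$ is the part of $F^e_*(N\otimes_SB)$ whose weights lie in a certain
coset $\gamma+\Z$ of $\frac1q\Z$. Write $(F^e_*N)_{[\gamma']}$ for the summand of $F^e_*N$ with weights in $\gamma'+\Z$.
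Then $\Ext^1_P(H_e,P)$ has the direct summand
\[
\bigoplus_{i=0}^{q-1}(F^e_*N)_{[\gamma-i/q]}\,z^{i/q}\otimes_SB\ \cong\ (F^e_*N)\otimes_SB ,
\]
where the isomorphism ignores shifts. Setting $z$ and the $W_i$ equal to zero, we conclude that $(F^e_*N)$ is of finite type.
\end{proof}

\begin{theorem}\label{universal}
Let $N$ be a nonzero $\Z$-graded module of depth at least two over a standard graded polynomial ring in $n$ variables over $\FF_p$.
From a presentation of $N$ one can compute presentations of two graded rings, each of which has FFRT if and only if $N$ does:
\begin{enumerate}
\item a normal domain $T$ that is a Frobenius sandwich of a polynomial ring in $n+16$ variables;
\item an $F$-rational domain $R$ of dimension $n+15$, with an isolated singularity, that is a Frobenius sandwich of a toric ring $C$ depending only on $n$ and $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m$ is at least the Castelnuovo--Mumford regularity of $N$, then a shift of $N_{\ge m}$ has a linear presentation \cite{EG}.
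By Lemma \ref{perm} (4) we may replace $N$ by this module, and we obtain \eqref{pres} by adding zero columns if necessary.
Now apply Propositions \ref{sing} and \ref{equiv}.

All steps can be carried out with Gr\"obner bases. The extension \eqref{G} and its sections are found by linear algebra on cohomology groups.
The sheaves $\T_{ij}$, $\A$, $\K$ and $\B$ are then obtained by taking tensor products, images, kernels, duals and Frobenius push-forwards of
explicitly presented sheaves. A suitable $Q$ is read off from the regularities of these sheaves and of the $\T_{ij}^\vee$.
This gives bihomogeneous generators of $T$ inside $k[x,z,y,w]$. The monomials in them with $\delta=0$ span $R$, and generators of the monoid of
these monomials are given by a Hilbert basis computation. The relations are found by elimination.
\end{proof}

\section{Undecidability of the FFRT property and concluding remarks}

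\begin{theorem}\label{main}
For every prime $p$ and every $d\ge23$ there is a $d$-dimensional toric ring $C$ over $\FF_p$ with the following property.
No algorithm decides, from generators and relations of an $F$-rational graded domain $R$ that has an isolated singularity and is a
Frobenius sandwich of $C$, whether $R$ has FFRT.
\end{theorem}

\begin{proof}
Let $\M$ be a machine whose alphabet has $p$-power size. The module $N(\M)$ is the kernel of an explicit map between modules of sections
of line bundles on explicit toric varieties, so we can compute a presentation of it. It has depth at least two over a polynomial ring in
eight variables. Adjoin $d-23$ further variables and apply Theorem \ref{universal} (2) with $n=d-15$.
We obtain a ring $R$ of the required kind, and $C$ does not depend on $\M$. By Lemma \ref{perm} (3) and Theorem \ref{machine},
$R$ has FFRT if and only if $\M$ is periodic. The latter is undecidable by Proposition \ref{KO}.
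\end{proof}

The same proof, with Theorem \ref{universal} (1), shows that FFRT is undecidable for normal Frobenius sandwiches of a polynomial ring in $24$ variables.

\begin{corollary}\label{bound}
Consider the rings of Theorem \ref{main} that have FFRT. No computable function of their presentations bounds the number of their
indecomposable Frobenius summands, counted up to isomorphism and shift. The same is true of the last exponent $e$ at which a new summand appears.
\end{corollary}

\begin{proof}
If $F^{e+1}_*R\in\add\bigl(\bigoplus_{i\le e}F^i_*R\bigr)$, then applying $F_*$ repeatedly shows that no new summand appears after $e$.
So $R$ has FFRT exactly when this condition holds for some $e$. The least such $e$ is the last exponent at which a new summand appears,
and it is smaller than the number of summands. For a given $e$ the condition can be tested by \eqref{comp}.
A computable bound of either kind would therefore decide FFRT.
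\end{proof}

The proof shows that FFRT, when it holds, can be verified by a finite computation. By Theorem \ref{main}, no procedure
can verify its failure in all cases.

\begin{example}
Let $N=k[x_1,x_2,x_3]/(f)$, where $f$ is a smooth plane cubic. This module does not have FFRT \cite{SVdB}.
Theorem \ref{universal} produces a normal Frobenius sandwich of a polynomial ring in $19$ variables that does not have FFRT.
It also produces an $18$-dimensional $F$-rational isolated singularity without FFRT whose perfection is that of a toric ring.
So, even among $F$-rational isolated singularities, FFRT is not determined by the perfection.
\end{example}

\begin{remark}
Neither part of Theorem \ref{universal} can be strengthened in the most natural way. The ring $T$ cannot be made Cohen--Macaulay in general,
since it would then be free over $P$ and would have FFRT \cite{Sh}. The ring $R$ cannot be made $F$-pure in general.
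Indeed, $R\subset C^{1/Q}\subset R^{1/Q}$, so an $F$-pure $R$ is a direct summand of the toric ring $C^{1/Q}$, and it has FFRT by \cite{SVdB}.
\end{remark}

In particular, Frobenius sandwiches of toric rings cannot settle the first of the following cases.

\begin{question}
Is FFRT decidable for strongly $F$-regular graded rings over $\FF_p$? Is it decidable for hypersurfaces, or for normal graded rings of dimension three?
\end{question}

\end{document}
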